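# Buchdahl's bound and stars of unbounded mass in energy-momentum squared gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

Energy-momentum squared gravity (EMSG) adds a term $-\eta T_{\alpha\beta}T^{\alpha\beta}$ to the Einstein–Hilbert Lagrangian. For $\eta>0$ the effective density of a star can increase outward and can be negative, so the classical compactness theorems do not apply. We prove that Buchdahl's bound $2M/R<8/9$ nevertheless holds for every $\eta>0$ and every causal equation of state, provided that the physical density does not increase outward and $\rho+3p<8\pi/\eta$ at the center. These stars also obey a mass bound. Both conditions on the matter are sharp. If the sound speed at the critical state $\rho+3p=8\pi/\eta$ exceeds the speed of light by any amount, or if the center may reach that state, there are stars with $M\to\infty$ and $2M/R\to1$. In particular, the polytrope previously used to obtain neutron stars above $2M_\odot$ in EMSG has no maximum mass once it is followed up to the critical state. All results are analytic.

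## I. Introduction

General relativity (GR) limits the compactness of a static fluid star even when its equation of state (EOS) is unknown. Buchdahl showed that $2M/R<8/9$ if the density does not increase outward [1]. Bondi obtained $2M/R<12\sqrt2-16$ for any nonnegative density [2, 3]. Causality gives further limits on mass and redshift [4, 5]. It is important to know which of these limits survive when gravity is modified.

EMSG [6, 7] differs from GR only inside dense matter. Nari and Roshan [8] derived its equations of stellar structure. They found numerically that for $\eta>0$ an ordinary polytrope can support more than $2M_\odot$, a mass it does not reach in GR. They also recovered the value $8/9$ for one special EOS, and noted that Buchdahl's theorem covers all of them. Akarsu et al. [9] independently constrained the coupling with realistic EOSs.

More recently, Bittencourt et al. [11] gave a covariant formulation and clarified the surface condition. Dayanandan et al. [10] computed sequences for four tabulated EOSs, all of which stay below $8/9$. They declined to treat this value as a bound, since the effective fluid fails to be monotonic even for a causal EOS such as APR4. To our knowledge, no compactness bound valid for all causal EOSs has been proved for $\eta>0$.

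In this paper we prove such a bound (Theorem 1), and we show that outside its hypotheses EMSG can lose every limit on mass and compactness (Theorem 2). That negative densities allow $2M/R\to1$ in GR goes back to Bondi [2]. Models with prescribed anti-de Sitter cores appear in [12, 13]. In our solutions such a core arises from a single ordinary fluid with positive density and pressure.

Section II recalls the theory, and Section III sets up the stellar equations. The two theorems are proved in Sections IV and V. Section VI applies them to polytropic and quark stars.

## II. Energy-momentum squared gravity and its effective fluid

We set $G=c=1$ and $\kappa=8\pi$, and omit the cosmological constant. The action is

$$S=\frac1{2\kappa}\int\sqrt{-g}\,\big(R-\eta T_{\alpha\beta}T^{\alpha\beta}\big)\,d^4x+S_M .$$

As in [8–10], we take $L_m=p$ and drop the second metric derivative of $L_m$; see [14] for a discussion of this prescription. The field equations are then Einstein's equations for a perfect fluid with

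$$\rho_{\rm eff}=\rho-\lambda(\rho^2+8\rho p+3p^2),\qquad p_{\rm eff}=p-\lambda(\rho^2+3p^2),\qquad \lambda=\frac{\eta}{2\kappa}.\tag{1}$$

For $\eta\le0$, $\rho_{\rm eff}$ increases with $\rho$ and $p$, and Buchdahl's theorem applies directly. From now on $\eta>0$.

Equation (1) gives

$$\rho_{\rm eff}+p_{\rm eff}=(\rho+p)\,[1-2\lambda(\rho+3p)].\tag{2}$$

We call a state *critical* if $\rho+3p=\kappa/\eta$, and *subcritical* if $\rho+3p<\kappa/\eta$. A subcritical center is the restriction imposed in [8]. With $c_s^2=dp/d\rho$, at a critical state $(\rho_*,p_*)$ one has

$$p_{\rm eff}=-\rho_{\rm eff}=\lambda(3p_*-\rho_*)(\rho_*+p_*),\qquad \frac{dp_{\rm eff}}{d\rho}=2\lambda\rho_*(c_s^2-1).\tag{3}$$

Hence $\rho_{\rm eff}$ is negative near a critical state with $p_*>\rho_*/3$.

## III. Static stars in EMSG: the equilibrium equations

Write the metric as $-\zeta^2dt^2+z^{-2}dr^2+r^2d\Omega^2$, with $z^2=1-2m/r$ and $\zeta(0)=1$. The field equations are

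$$m'=4\pi r^2\rho_{\rm eff},\qquad \frac{\zeta'}{\zeta}=\frac{m+4\pi r^3p_{\rm eff}}{r^2z^2},\qquad p_{\rm eff}'=-(\rho_{\rm eff}+p_{\rm eff})\frac{\zeta'}{\zeta}.$$

A *star* is a solution on $[0,R]$ with bounded $\rho$ and $p$, with $m(0)=0$ and $z>0$, and with $p_{\rm eff}>0$ for $r<R$ and $p_{\rm eff}(R)=0$. Its mass is $M=m(R)$. The functions $m,\zeta,p_{\rm eff}$ are Lipschitz, and the equations hold almost everywhere.

The junction conditions require continuity of $p_{\rm eff}$, not of $p$. This is why the surface lies at $p_{\rm eff}=0$ [11]. For the same reason, $\rho$ and $p$ may jump inside the star without creating a thin shell.

We use the dimensionless variables

$$\xi=\frac{\kappa r^2}{\lambda},\quad P=\lambda p_{\rm eff},\quad j=\lambda(\rho_{\rm eff}+p_{\rm eff}),\quad X=\frac{2m}r,\quad Y=\xi P,\quad J=\xi j,\quad g=\frac{r\zeta'}{\zeta}.$$

With $D=r\,d/dr$, the equations become

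$$DX=J-X-Y,\qquad DY=2Y-gJ,\qquad g=\frac{X+Y}{2z^2},\qquad z^2=\frac{1+Y}{1+2g}.\tag{4}$$

They imply

$$Dg=(1+2g)\left[\frac{(1+g)J/2+Y}{1+Y}-g\right].\tag{5}$$

When $j\ge0$, it follows that $g>0$ for $r>0$.

We also define

$$a=2gz,\qquad \psi=a+2z=\frac{1+Y+z^2}{z}.$$

The level curves of $\psi$ in the $(X,Y)$ plane are Bondi's parabolas [2, 3]. Denoting $zD$ by a dot, we find

$$\dot\zeta=\frac{a\zeta}2,\qquad \dot z=\frac{az-J}2,\qquad \dot\psi=2Y-\frac{a^2}2,\qquad (\zeta\psi)^{\displaystyle\cdot}=\zeta(2Y+az).\tag{6}$$

## IV. Buchdahl's bound for causal matter

We call an EOS *causal* if $0\le p\le\rho$ and $0\le\Delta p\le\Delta\rho$ whenever $\Delta\rho\ge0$. This is needed only for the densities present in the star.

**Theorem 1.** *Let $\eta>0$. Consider a star with a causal EOS, a density $\rho(r)$ that does not increase outward, and a subcritical center. Then*

$$\frac{2m(r)}r<\frac89\quad(0<r\le R),\qquad\text{and}\qquad M^2\rho_{\rm eff}(R^-)<\frac12 .$$

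The proof has three steps. Causality bounds $j$ from below inside any sphere and from above outside it. The inner bound limits the size of the sphere. The outer bound shows that a star reaching $8/9$ would need a sphere larger than this limit.

All decimals below come from elementary expressions and are rounded in the safe direction. We put

$$v=\zeta^{-2},\qquad s=1-v,\qquad \theta=\frac{2s}{1+s},\qquad\text{so that}\quad Ds=2g(1-s).$$

### A. Consequences of causality

Define the increasing function

$$\chi(t)=t^{5/6}\max_{0\le t'\le t}t'^{\,1/6}(1-t')=\begin{cases}t(1-t),&t\le1/7,\\[2pt] \tfrac67\,7^{-1/6}\,t^{5/6},&t\ge1/7.\end{cases}$$

It satisfies $\chi(t)\le0.62\,t^{5/6}$, and $\chi(t)/[t(1-t)]$ is nondecreasing.

**Lemma 1.** *Throughout the star, $j\ge2\theta P$. For each $r_1\in(0,R]$ there is a constant $\mathcal K\ge j_1$ such that*

$$j\ge4\mathcal K\,s(1-s)\quad(r\le r_1),\qquad j\le4\mathcal K\,\chi(v_1)\,(\zeta_1/\zeta)^{5/3}\quad(r\ge r_1).\tag{7}$$

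*The subscript 1 denotes values at $r_1$. If $s_1\ge1/2$, then $j_1=4\mathcal Ks_1(1-s_1)$.*

*Proof.* Let

$$w=\lambda(\rho+p),\quad d=\lambda(\rho-p),\quad \sigma=\tfrac14[1-2\lambda(\rho+3p)],\quad k=w+\sigma=\tfrac14+\tfrac d2,\quad u=\frac wk .$$

By hypothesis, $d\ge0$ is nonincreasing in $r$, and $\sigma>0$ is nondecreasing. Equations (1) and (2) read

$$P=\tfrac1{16}-\tfrac d4-\tfrac{3d^2}4-\sigma^2\le k^2u(2-u),\qquad j=4w\sigma=4k^2u(1-u).\tag{8}$$

Since $P'=-4w\sigma\zeta'/\zeta$ and $d'\le0$, we get $\sigma'\ge2w\zeta'/\zeta$ almost everywhere. Then $w=k-\sigma$ gives $w'\le-2w\zeta'/\zeta$. So the nondecreasing function $\ln(1/u)=\ln(1+\sigma/w)$ has derivative at least $2\zeta'/\zeta$.

Therefore **both $k$ and $u/v$ are nonincreasing**. In particular $u\le v=1-s$, and (8) gives $j\ge4P(1-u)/(2-u)\ge2\theta P$.

Set

$$\mathcal K=k_1^2\min\left\{1,\ \frac{u_1(1-u_1)}{v_1(1-v_1)}\right\}.$$

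Then $\mathcal K\ge j_1$. If $s_1\ge1/2$, then $u_1\le v_1\le1/2$ and the second entry is the minimum.

For $r\le r_1$ we have $k\ge k_1$ and $\epsilon v\le u\le v$, where $\epsilon=u_1/v_1\le1$. The concave function $u(1-u)$ is smallest at an end of this interval. Since $(1-\epsilon v)/(1-v)$ is nondecreasing in $v$, and $v\ge v_1$, the first inequality in (7) follows.

For $r\ge r_1$ we have $k\le k_1$ and $u\le u_1v/v_1$, so $j\le4k_1^2\chi(u_1)(v/v_1)^{5/6}$. The two monotonicity properties of $\chi$ give $k_1^2\chi(u_1)\le\mathcal K\chi(v_1)$. ∎

### B. The inner part of the star

Let $\gamma(s)=1/3$ for $s\le1/2$, and $\gamma(s)=4s(1-s)/3$ for $s\ge1/2$. This function is $C^1$ and at most $1/3$. Define

$$\Xi(s)=\int_0^s\frac{dt}{(1-t)\gamma(t)}=\begin{cases}-3\ln(1-s),&s\le\frac12,\\[2pt] 3\ln2+\frac34\left[\ln\frac s{1-s}+\frac1{1-s}-2\right],&s\ge\frac12,\end{cases}$$

and $h(s)=(1-s^2)\,\Xi(s)$.

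**Lemma 2.** *At any $r_1\in(0,R]$,*

$$Y_1+\xi_1\mathcal Ks_1^2\le\Xi(s_1)\quad(s_1^2\le\tfrac12),\qquad Y_1+\xi_1\mathcal K(1-s_1^2)\le2h(s_1)\quad(s_1^2\ge\tfrac12).\tag{9}$$

*Proof.* On $[0,r_1]$ put

$$\Pi=\max\{P,\ \mathcal K(1-s^2)\},\qquad \omega=\min\{s^2,\tfrac12\},\qquad q=\frac{(1-\omega)P+\omega\Pi}{1-s^2}.$$

Lemma 1 gives $j\ge2\theta\Pi$. It also shows that $P/(1-s^2)$ and $P+\mathcal Ks^2$ are nonincreasing. For $s^2\le1/2$, $q$ is the larger of these two functions. For $s^2\ge1/2$, $q=(P+\Pi)/[2(1-s^2)]$. So $q$ is nonincreasing.

We claim that $g>g_0:=\gamma(s)\,\xi q_1$ on $(0,r_1]$. This holds near the center, where $g/\xi\to(j+2P)/6>P/3=q/3$. As long as it holds, $d\Xi/d\xi=g/(\gamma\xi)\ge q_1$, and hence

$$\xi q_1\le\Xi(s),\qquad g_0\le\Xi(s)/3.\tag{10}$$

At $r_1$, the first inequality implies (9). It remains to exclude a first point where $g=g_0$.

Let $c=\gamma/(1-s^2)$ and $Z=\xi q(1-s^2)$. Then $Z\ge g_0/c$ and $Y\le Z\le\xi\Pi$. We also have $\theta\xi\Pi+Y\ge\ell Z$, with the following choice of $\ell$:

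- $\ell=1+\theta$ for $s\le2/3$, because there $\omega\le\theta/(1+\theta)$;
- $\ell=2\theta$ for $s>2/3$, because $\omega\le1/2$.

With $\delta=(1-s)\gamma^{-1}d\gamma/ds$, equation (5) gives

$$Dg\ge(1+2g)\left[\frac{(\ell+\theta g)\,g_0}{c+g_0}-g\right],\qquad Dg_0=2g_0(1+\delta g).$$

Both right-hand sides are continuous from the left. At $g=g_0$ their difference is $gQ/(c+g)$, where

$$Q=\ell-3c+g\,(2\ell+\theta-3-2c-2c\delta)-2g^2(1-\theta+\delta).$$

It suffices to show $Q>0$, since $g-g_0$ would then be increasing just before its first zero.

*Case $s\le1/2$.* Here $\delta=0$, and

$$(1-s^2)Q=2s-3s^2+g\left(-\tfrac53+6s-5s^2\right)-2g^2(1-s)^2 .$$

By (10), $g\le-\ln(1-s)\le s+s^2$. The expression is concave in $g$ and positive at $g=0$. At $g=s+s^2$ it equals $s\,[(1-2s)/3+s^2(1-s-2s^3)]>0$.

*Case $1/2\le s\le2/3$.* Here $c=2\theta/3$, $\delta=2/\theta-3$ and $2/3\le\theta\le4/5$, so

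$$Q=1-\theta+\tfrac13(17\theta-11)\,g-2\left(\tfrac2\theta-2-\theta\right)g^2 .$$

If $s\le0.54$, then (10) gives $g\le0.78$. Replace the coefficient of $g^2$ by its lower bound $-2/3$. The result is concave in $g$, is positive at $g=0$, and equals $3.42\,\theta-2.2656>0$ at $g=0.78$. If $s\ge0.54$, then $\theta>0.7$ and $g\le1.12$, so $Q\ge0.2+0.3g-0.32g^2>0$.

*Case $s>2/3$.* Now $\theta>4/5$, and

$$Q=\tfrac13(23\theta-17)\,g+2\left(\theta+2-\tfrac2\theta\right)g^2>0 .\qquad∎$$

We shall need three elementary estimates:

$$\Xi\le3.24\,s(1-s)^{-5/12}\quad(s^2\le\tfrac12),\qquad h\le1.95\quad(s\ge\tfrac12),\qquad \theta h\le1.8\quad(s\ge\tfrac67).\tag{11}$$

For $s\le1/2$, the first follows from $-\ln(1-s)\le s(1-s)^{-1/2}$. For $s\ge1/2$, the derivative of the difference of its two sides has the sign of

$$\tfrac34-3.24\,s\left(1-\tfrac{7s}{12}\right)(1-s)^{7/12}.$$

The subtracted function is log-concave and exceeds $3/4$ at $s=1/2$. So the difference is largest at an endpoint. At $s=1/\sqrt2$ we have $\Xi<3.81<3.82<3.24\,s(1-s)^{-5/12}$.

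For the other two estimates, note that for $s\ge1/2$

$$(1-s)\frac{dh}{ds}=\frac3{2\theta}-\theta h,\qquad (1-s)\frac{d(\theta h)}{ds}=\frac32-(3\theta-2)h .$$

Thus $h$ can cross the decreasing curve $3/(2\theta^2)$ only upward. At $s=11/14$ we have $h<1.935$ and $1.936<3/(2\theta^2)<1.95$. So $h$ increases up to that point, and afterwards it cannot reach $1.95$. Finally, for $s\ge6/7$ we have $\theta\ge12/13$. There $\theta h$ starts at or below $1.8$, and it is nonincreasing whenever $\theta h\ge1.8$.

### C. The outer part of the star

Suppose that the compactness bound fails, and let $r_2$ be the first radius where $z=1/3$. There $g\ge4$. Let $r_1$ be the last radius below $r_2$ where $g=3/2$. On $[r_1,r_2]$ we then have $a\ge3z$.

Define

$$U=2\xi\mathcal K\chi(v_1)(\zeta_1/\zeta)^{5/3},\qquad x=z-\tfrac13,\qquad e=\psi-\tfrac{10}3 .$$

By (7), $J=2(U-V)$ with $V\ge0$.

**Lemma 3.** *At $r_1$ one has $e_1>0$ and*

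$$U_1\ge\frac32z_1^2+\frac{65}{243}+\frac{52}{81\,e_1}.\tag{12}$$

*Proof.* By (6), $\dot e=-\mu$, where

$$\mu=\tfrac12a^2-2az+2X=\mu_0(x)+(2-4x)e+\tfrac12e^2,\qquad \mu_0=\tfrac{32}9-\tfrac{32}3x+4x^2 .$$

At $r_2$ we have $e=3Y\ge0$. If $e=0$ at some point of $[r_1,r_2]$, then $\psi\ge5z$ gives $x\le1/3$, so $\dot e=-\mu_0<0$ there. Hence $e>0$ on $[r_1,r_2)$.

Let $L=U-az/2$. Using $\dot U=(2z-5a/6)U$, $az=X+Y$ and (4), we obtain

$$\dot z=V-L,\qquad \dot L=-bL-n-\left(\tfrac a2-z\right)V,$$

where

$$b=\tfrac a3-z=\tfrac59-\tfrac53x+\tfrac13e\ge0,\qquad n=z\left(\tfrac{a^2}6-X\right).$$

We have $n\ge0$. For $z\ge2/3$ this follows from $a\ge3z$. For $z\le2/3$ it follows from $a\ge8/3-2x$, which gives $a^2/6-X\ge8/27-10x/9+5x^2/3>0$. Also $L(r_2)\ge0$, since otherwise $z$ would be increasing just before $r_2$.

For $0\le x\le1/3$ define

$$I=\tfrac{32}9x-\tfrac{16}3x^2+\tfrac43x^3,\qquad \beta=\tfrac13+\tfrac x4 ,$$

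so that $I_x=\mu_0$. For $x\ge1/3$ continue them as the constants $I=52/81$ and $\beta=5/12$. Put

$$F=eL-I(1+\beta e),\qquad W=I_x(1+\beta e)+I\beta_xe\ge0 .$$

The terms of $\dot F$ containing $V$ are nonpositive. Dropping them and eliminating $L$ gives

$$\dot F\le\frac{W-\mu-eb}{e}\,F+\frac Ne,\qquad N=I(1+\beta e)(W-eb)-\mu I-e^2n .\tag{13}$$

The coefficient of $F$ is bounded. Indeed, $W-\mu=O(e)$ for $x\le1/3$, and $e$ is bounded away from zero where $x\ge1/3$. We now show that $N\le0$.

For $x\le1/3$, expansion gives $N\le I\,(N_1e+N_2e^2)$, with

$$N_1=2\beta\mu_0+\tfrac14I-\tfrac{23}9+\tfrac{17}3x=-\tfrac5{27}+\tfrac{11}9x-4x^2+\tfrac73x^3,$$

$$N_2=\beta\left(\beta\mu_0+\tfrac14I-\tfrac59+\tfrac53x\right)-\tfrac56 .$$

Here $N_1\le-5/27+11x/9-29x^2/9<0$, because the discriminant is negative. This in turn gives $N_2\le\beta(2-4x)-5/6<0$.

For $x\ge1/3$ we have $W=0$, so $N\le-(\mu I+e^2n)$. At fixed $z$, the quantities $\mu$, $e$ and $n$ increase with $a\ge3z$. Therefore

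$$\mu I+e^2n\ge\tfrac{52}{81}\left(2-\tfrac72z^2\right)+\left(5z-\tfrac{10}3\right)^2z\left(\tfrac52z^2-1\right).$$

Both terms are nonnegative for $2/3\le z\le3/4$. For $z=3/4+t$ with $t\ge0$, their sum is at least

$$-\tfrac72t-\tfrac73t^2+\left(\tfrac16+4t+25t^2\right)(0.3+3t)\ge0.05-1.8t+17t^2>0 .$$

Thus $N\le0$. Since $F(r_2)=eL\ge0$, integrating (13) backward gives $F(r_1)\ge0$. At $r_1$ we have $a=3z$ and $z=2/3+e/5$, so $x>1/3$ and $F\ge0$ is (12). ∎

### D. The compactness bound

We show that Lemmas 2 and 3 are incompatible. All quantities in this subsection are evaluated at $r_1$. There $Y=4z^2-1$, so

$$Y=\tfrac79+\tfrac{16}{15}e+\tfrac4{25}e^2,\qquad U\ge\tfrac{227}{243}+\tfrac25e+\tfrac3{50}e^2+\tfrac{52}{81e}.$$

Using $e^2\ge e-\frac14$ and $e^3\ge\frac34e-\frac14$, we find

$$YU\ge\frac{0.499}e+1.411+1.41e+0.62e^2+0.128e^3\ge1.224+2.126e+\frac{0.499}e>3.28 .\tag{14}$$

Using $e^2\ge1.25e-0.391$, we find

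$$U+\tfrac{12}{13}Y\ge1.652+1.384e+0.207e^2+\frac{0.641}e\ge1.571+1.642e+\frac{0.641}e>3.62 .\tag{15}$$

The last step in each line is the inequality of arithmetic and geometric means.

On the other hand, $U=2\xi\mathcal K\chi(1-s)$. There are three cases.

1. If $s^2\le1/2$, then (9) and (11) give
$$YU\le\frac{\chi(1-s)\,\Xi^2}{2s^2}\le0.31\times3.24^2<3.26,$$
which contradicts (14).

2. If $1/\sqrt2\le s\le6/7$, then (9) gives $U\le(2h-Y)\cdot2\chi(1-s)/(1-s^2)$. The last factor is log-convex in $s$. It is below $0.9$ at the left endpoint and equals $12/13$ at the right one. Hence $U\le\frac{12}{13}(3.9-Y)$, which contradicts (15).

3. If $s\ge6/7$, the same factor equals $\theta\ge12/13$. Hence $U\le2\theta h-\theta Y\le3.6-\frac{12}{13}Y$, which again contradicts (15).

So $z>1/3$ everywhere, that is, $2m/r<8/9$.

### E. The mass bound

By (4), $D[r(3X+Y)]=r(3-g)J$. Wherever $3X+Y<0$ one has $g<1$, so $3X+Y$ cannot become negative. Equivalently, $2Y\le3az$.

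Equation (6) gives $z\le\zeta$, and then $d(\zeta\psi)/d\zeta\le8z\le8\zeta$. Hence $\psi\le4\zeta-2/\zeta$. At the surface $\psi=z+1/z$ and $z<1$, so

$$X^2=z^2(\psi^2-4)\le\frac{4s(3+s)}{1-s}.$$

Now apply (9) and (11) at $r_1=R$, where $Y=0$ and $\mathcal K\ge j$.

- For $s\le0.1$, we have $\xi j\le3.17/s$ and $X^2\le13.8\,s$.
- For $0.1\le s\le1/\sqrt2$, we have $\xi j\le3.24/[s(1-s)^{5/12}]\le34$.
- For $s\ge1/\sqrt2$, we have $\xi j=4s(1-s)\,\xi\mathcal K\le4\theta h\le7.8$.

Since $X<1$, in every case $32\pi M^2\rho_{\rm eff}(R^-)=X^2\xi j\le44<16\pi$. This completes the proof of Theorem 1. ∎

## V. Stars of arbitrarily large mass

Consider a nondecreasing $C^1$ EOS whose critical state has $p_*>\rho_*/3$. By (3), $P_*:=P(\rho_*)>0$. We assume that the EOS has a branch joining the surface to this effective pressure.

**(H)** There are densities $\rho_s<\rho_a\le\rho_*$ such that $P(\rho_s)=0$, $P(\rho_a)=P_*$ and $dP/d\rho>0$ on $(\rho_s,\rho_a]$. The integral $\int dP/j$ converges at $\rho_s$.

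The last condition is automatic if $\rho_s>0$. By (3), $\rho_a=\rho_*$ is possible only if $c_s(\rho_*)>1$. A subluminal EOS has $\rho_a<\rho_*$.

**Theorem 2.** *Let $\eta>0$ and assume (H). Then there is a family of stars, with nonincreasing $\rho$ and $p$, along which*

$$M\to\infty,\qquad 0<1-\frac{2M}R\le\frac{C}{R^2}.$$

*The constant $C$ depends only on $\eta$ and the EOS.*

*(a) If $\rho_a=\rho_*$, the stars have a continuous interior density and a subcritical center. The limit is $\rho(0)\uparrow\rho_*$.*

*(b) If $\rho_a<\rho_*$, they have a critical core of radius $r_0$, at whose edge the density drops to $\rho_a$. The limit is $r_0\to\infty$.*

*Proof.* We first treat the envelope. Suppose that a solution is given on $[0,r_0]$, with $P(r_0)=P_0>0$ and $g(r_0)>0$. Continue it along the branch in (H), and suppose that

$$H=\int_0^{P_0}\frac{dP}j<\infty .$$

Then $\zeta\le\zeta(r_0)\exp H$. By (6), $\zeta\psi$ is nondecreasing. Also $\psi\ge2\sqrt{1+Y}$ by its definition. Writing $Y_0=Y(r_0)$, we obtain throughout the envelope

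$$\psi\ge2\sqrt{1+Y_0}\,\exp(-H).\tag{16}$$

Moreover, $D\psi\le2Y/z\le2\psi$ and $1/\psi\le z\le\psi$. So the solution continues as long as $P>0$.

Take $Y_0$ so large that (16) gives $\psi\ge3$. Since

$$\psi^2=\frac{4(1+g)^2(1+Y)}{1+2g},$$

the inequality $g\le1/2$ forces $Y\ge1$. In that case (5) gives $Dg\ge1/2-g$. Thus $g\ge1/4$ for $r\ge2r_0$. Because $\zeta$ is bounded, $P$ vanishes at a radius $R\le2r_0\exp(4H)$.

At this radius $z<1$ and $\psi=z+1/z<2/z$. Hence (16) gives

$$1-\frac{2M}R\le\frac{\exp(2H)}{1+\kappa r_0^2P_0/\lambda}.\tag{17}$$

It remains to produce cores with $r_0\to\infty$ at fixed $P_0$.

(a) Fix $P_0\in(0,P_*)$ such that $\rho_{\rm eff}<0$ for $P_0\le P\le P_*$. Consider the regular solution with central value $P_c\in(P_0,P_*)$. It reaches $P_0$ at a finite radius $r_0$. Otherwise $Y\to\infty$, and (5) would make $\zeta$ unbounded, although $\ln\zeta\le\int_{P_0}^{P_c}dP/j<\infty$.

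On $[0,r_0]$ we have $X\le0$, so $g\le\xi P_*/2$. Therefore

$$\int_{P_0}^{P_c}\frac{dP}j=\ln\zeta(r_0)\le\frac{\kappa P_*}{4\lambda}\,r_0^2 .$$

Since $dP/d\rho>0$ at $\rho_*$, equation (2) gives $j=O(P_*-P)$. The integral therefore diverges as $P_c\uparrow P_*$, and so $r_0\to\infty$.

(b) The constant state $\rho=\rho_*$ has $j=0$. It solves the equations up to any radius $r_0$, with $X=-Y/3$ and $\zeta=z=\sqrt{1+Y/3}$. This is anti-de Sitter space. At $r_0$, lower the density to $\rho_a$. The effective pressure is continuous there, so the junction conditions hold. Now apply (17) with $P_0=P_*$. ∎

## VI. Applications

### A. Polytropic stars

The EOS used in [8], taken from [15], is

$$p=K\rho_0y^\Gamma,\qquad \rho=\rho_0y+\frac p{\Gamma-1},\qquad c_s^2=\frac{\Gamma p}{\rho+p},$$

where $y>0$ is the rest-mass density in units of $\rho_0$, and $\Gamma>2$.

By (1), $dP/d\rho>0$ exactly when $2\lambda(\rho/c_s^2+3p)<1$. The left side is a positive combination of powers of $y$. It is therefore convex in $\ln y$, and it diverges at both ends. So if $P_*>0$, the function $P(\rho)$ first decreases from zero, then increases, and finally decreases. Hence (H) holds whenever $p_*>\rho_*/3$ and $c_s(\rho_*)\ne1$. We are in case (a) if $c_s(\rho_*)>1$, and in case (b) otherwise.

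Take the values of [8]: $\Gamma=2.34$, $K=0.0195$ and $\rho_0=1.66\times10^{17}\,{\rm kg\,m^{-3}}$. The ratio $p/\rho$ reaches $1/3$ at $\rho+3p\simeq27.4\,\rho_0$. The sound speed reaches $1$ at $\rho+3p\simeq204\,\rho_0$. With $\eta$ in units of ${\rm s^4\,kg^{-2}}$, this gives two regimes.

- For $0<\eta<6.8\times10^{-80}$, the ordinary sequence of stars has unbounded mass and approaches the black hole compactness. Its heaviest members have superluminal cores. This range contains every positive coupling allowed by the constraint $\eta<4.14\times10^{-80}$ of [9], as converted in [8].
- For $6.9\times10^{-80}<\eta<5.0\times10^{-79}$, there are stars of unbounded mass with critical cores, and their matter is causal everywhere.

For every $\eta>0$, the stars of this polytrope with a causal, subcritical center and nonincreasing density obey Theorem 1.

### B. Strange quark stars and linear equations of state

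If $p\le\rho/3$, then $\rho^2+3p^2\ge2p(\rho+3p)$. So every such state with $p_{\rm eff}>0$ is subcritical. Theorem 1 therefore covers all bag-model stars, $\rho=3p+4B$, with nonincreasing density.

The threshold is easiest to see for $p=c_s^2(\rho-\rho_0)$ with constant $c_s$ and $0<\lambda\rho_0<1/6$. For $c_s\le1$, every subcritical star with nonincreasing density has $2M/R<8/9$. For $c_s>1$, one finds $p_*>\rho_*/3$. Also $P(\rho)$ is concave, negative at $\rho_0$, and increasing at $\rho_*$, so Theorem 2(a) applies. The supremum of $2M/R$ thus jumps from at most $8/9$ to $1$ as soon as $c_s$ exceeds the speed of light.

For $1/3<c_s^2<1$ and $0<\lambda\rho_0<(3c_s^2-1)/(12c_s^2)$, the same argument gives case (b). The strict inequality at the center in Theorem 1 therefore cannot be relaxed, however small $\eta$ is.

## VII. Conclusions

We have shown that Buchdahl's bound holds in EMSG for all causal matter with nonincreasing density and a subcritical center, although the effective density need not be monotonic or positive. This extends the observation of [8] from one special EOS to all causal ones, and it justifies the reference line used in [10] for such stars. Their mass is also bounded whenever the effective surface density is positive.

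We have also shown that the increase in mass found in [8] has no upper limit once the critical state is approached with superluminal matter, or attained with sufficiently stiff causal matter. For the same polytrope there are horizonless stars of arbitrarily large mass, with $1-2M/R=O(R^{-2})$.

Two questions remain open. We do not claim that $8/9$ is the best constant for causal subcritical stars, and the constant in the mass bound is crude. We have also not studied stability. The stars of Theorem 2 have an effective density that increases outward in part of the interior, so they may well be unstable.

## References

[1] H. A. Buchdahl, Phys. Rev. **116**, 1027 (1959).

[2] H. Bondi, Proc. R. Soc. Lond. A **282**, 303 (1964).

[3] P. Karageorgis and J. G. Stalker, Class. Quantum Grav. **25**, 195021 (2008).

[4] C. E. Rhoades and R. Ruffini, Phys. Rev. Lett. **32**, 324 (1974).

[5] L. Lindblom, Astrophys. J. **278**, 364 (1984).

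[6] N. Katırcı and M. Kavuk, Eur. Phys. J. Plus **129**, 163 (2014).

[7] M. Roshan and F. Shojai, Phys. Rev. D **94**, 044002 (2016).

[8] N. Nari and M. Roshan, Phys. Rev. D **98**, 024031 (2018), arXiv:1802.02399.

[9] Ö. Akarsu, J. D. Barrow, S. Çıkıntoğlu, K. Y. Ekşi and N. Katırcı, Phys. Rev. D **97**, 124017 (2018).

[10] B. Dayanandan, A. Pradhan, S. Islam and S. Mukhtar, arXiv:2608.21419.

[11] E. Bittencourt, M. Campbell, P. K. S. Dunsby and S. E. Jorás, arXiv:2606.19879.

[12] J. Arrechea, C. Barceló, G. García-Moreno and J. Polo-Gómez, arXiv:2411.14018.

[13] U. H. Danielsson, G. Dibitetto and S. Giri, arXiv:1705.10172.

[14] Ö. Akarsu, M. Bouhmadi-López, N. Katırcı, E. Nazari, M. Roshan and N. M. Uzun, Phys. Rev. D **109**, 104055 (2024).

[15] T. Damour and G. Esposito-Farèse, Phys. Rev. Lett. **70**, 2220 (1993).
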